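\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Conv}{Conv}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{propnonnum}{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem{exempl}{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{LVMB manifolds and starshaped spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
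Tambour proved that the simplicial complex associated to an LVMB manifold is a rationally starshaped sphere, dual to the associated polytope in the LVM case. We prove this directly from the definition of the manifold. One convergent subsequence in the manifold shows that an explicit linear projection is bijective on the cone over the complex. The contraction principle then makes the projection rational. The proof needs no toric variety, no properness criterion and no theorem on Gale transforms, and it does not use Bosio's criterion. The same bijection gives the converse, and complex structures on moment-angle complexes.
\end{abstract}

\section*{Introduction}

Hopf \cite{H} and Calabi and Eckmann \cite{CE} found non-K\"ahler complex structures on products of two spheres of odd dimension. L\'opez de Medrano and Verjovsky \cite{LdMV}, and then Meersseman \cite{M}, placed these examples in a much larger family, the \emph{LVM manifolds}, each of which comes with a simple polytope. Bosio \cite{B} enlarged the family again to the \emph{LVMB manifolds}, and gave a combinatorial criterion for recognizing them. Tambour \cite{T1} discovered that for these manifolds a rationally starshaped sphere takes the place of the polytope. His proof applies Bosio's criterion to reduce to rational parameters, forms a toric orbifold, and computes its fan.

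Other routes have been found since. Tambour \cite{T2} translates Bosio's criterion by a Gale transform, and Battaglia and Zaffran \cite{BZ1,BZ2} express this duality through triangulated vector configurations. Battisti \cite{Ba} constructs the manifold with corners of a nonrational fan, proves a properness criterion for actions on it, and combines this with Bosio's criterion. Panov \cite{Pa} shows that an exponential action is proper exactly when the Gale dual cones form a fan, and then cocompact exactly when this fan is complete. See also Ishida \cite{I}. In all these approaches the sphere comes at the end of a general correspondence between actions, or Bosio's data, and fans.

Here we use only two properties of the manifold: every sequence has a convergent subsequence, and limits are unique. Applied to a single sequence, they give an existence and uniqueness statement, which we call condition $(U)$. This condition says that the complex is starshaped. The solution it provides is a Lipschitz function of the data, and rationality follows at once.

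What we contribute is the proof; the statements are known. The closest earlier result is \cite[Theorem 2.2]{Ba}, which is condition $(U)$ in projective coordinates. Taking limits of one-parameter subgroups is a classical idea of toric geometry \cite[\S\S2.3--2.4]{F}, used without rationality in \cite{Ba,ZM}. The invariant monomials of Section 2 appear as charts in \cite[\S2]{PU}. That starshaped spheres are rationally starshaped is shown in \cite{T2} by another argument. The contraction we use for it is the familiar one from the inverse function theorem.

The first part contains the definitions. The second proves condition $(U)$, and the third deduces the main theorem, Theorem \ref{main}. Its proof is then complete, and the only theorems it quotes are the contraction principle and Carath\'eodory's theorem. The fourth part is a supplement. It derives the other two results of \cite{T1} from condition $(U)$, and treats the case where Bosio's criterion is taken as the definition. Thus we prove the following statements.

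\begin{thm}[Tambour]\label{main}
The complex $\cP$ associated to any LVMB manifold is a rationally starshaped sphere. For an LVM manifold, $\cP$ is isomorphic to the boundary complex of the dual of the associated polytope.
\end{thm}

\begin{propnonnum}[Tambour]
Each starshaped sphere is the associated complex of an LVMB manifold.
\end{propnonnum}

\begin{thm}[Tambour; Panov and Ustinovsky \cite{PU}]\label{ma}
Let $\cK$ be a starshaped $(d-1)$-sphere with $v$ vertices, and $\cZ_{\cK,v}$ its moment-angle complex. If $q\ge0$ and $v+d+q$ is even, then $\cZ_{\cK,v}\times(S^1)^q$ is homeomorphic to an LVMB manifold.
\end{thm}

\subsection*{Notations}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $I^c$ is the complement of $I$ in $[n]$.
\item $I_z=\{j: z_j\ne0\}$ is the support of a vector $z$.
\item Products, moduli, exponentials, logarithms and inequalities of vectors are taken coordinate by coordinate.
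\item $(e_j)$ is the standard basis of $\R^n$, $\one_I=\sum_{j\in I}e_j$, and $\R_+^I$ is the set of $y\ge0$ with $I_y\subset I$.
\item $\|\cdot\|$ is the Euclidean norm, or the corresponding operator norm.
\item $\langle z,w\rangle=\sum z_jw_j$ on $\C^m$. Affine notions in $\C^m=\R^{2m}$ are always real.
\end{itemize}

\section{LVMB manifolds and their complexes}

Let $\cE$ be a nonempty family of subsets of $[n]$ with $2m+1$ elements, and let $l_1,\dots,l_n\in\C^m$. The pair $(\cE,l)$ is an \emph{acceptable system} if $(l_p)_{p\in P}$ is an affine basis of $\C^m$ for each $P\in\cE$. Put
\[
\cS=\{z\in\C^n: P\subset I_z\text{ for some }P\in\cE\}.
\]
The group $G=\C^*\times\C^m$ acts on $\cS$: an element $g=(\alpha,T)$ multiplies by the vector $(\alpha e^{\langle l_j,T\rangle})_{j\in[n]}$, which we also denote by $g$. This action preserves supports. Let $\pi:\cS\to\cN=\cS/G$ be the projection onto the orbit space.

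\begin{defn}
$\cN$ is an \emph{LVMB manifold} if it has the structure of a compact complex manifold for which $\pi$ is holomorphic. Its \emph{associated complex} is
\[
\cP=\{I\subset[n]: I\cap P=\emptyset\text{ for some }P\in\cE\}.
\]
The facets of $\cP$ have $d=n-2m-1$ elements.
\end{defn}

\begin{exempl}\label{hopf}
Take $l=(1,1,i,0)$ and $\cE=\{\{1,3,4\},\{2,3,4\}\}$. Then $\cN$ is a Hopf surface, and $\cP$ consists of the two vertices $1$ and $2$.
\end{exempl}

\begin{rmq}
Compactness is left implicit in the definition given in \cite{T1}, but it is used there and cannot be dropped. If we delete $\{2,3,4\}$ in Example \ref{hopf}, then $\cN$ is a noncompact complex manifold and $\cP$ is a point.
\end{rmq}

\begin{defn}
A simplicial complex is a \emph{starshaped $(d-1)$-sphere} if it has a geometric realization in $\R^d\setminus\{0\}$ which meets each ray from $0$ exactly once. It is \emph{rationally starshaped} if the vertices can be chosen in $\Z^d$.
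\end{defn}

Radial projection maps such a realization homeomorphically onto $S^{d-1}$, so the complex is indeed a sphere. For $d=0$, we count $\{\emptyset\}$ as the sphere of dimension $-1$. The definition is easier to handle in terms of the cone over $\cP$,
\[
\cC=\bigcup_{I\in\cP}\R_+^I=\{y\in\R^n: y\ge0,\text{ and $y$ vanishes on some }P\in\cE\}.
\]

\begin{prop}\label{cone}
A linear map $B:\R^n\to\R^d$ is a bijection from $\cC$ onto $\R^d$ if and only if placing each vertex $j$ at $Be_j$ gives a starshaped realization of $\cP$.
\end{prop}

\begin{proof}
The set $K=\{y\in\cC:\sum y_j=1\}$ is the standard realization of $\cP$. Each nonzero point of $\cC$ is uniquely of the form $ty$ with $t>0$ and $y\in K$. So $B$ is bijective from $\cC$ onto $\R^d$ if and only if it is injective on $K$, and $B(K)$ avoids $0$ and meets each ray once.
\end{proof}

\section{Condition $(U)$}

Let $(\cE,l)$ be an acceptable system. For $g=(\alpha,T)$ we have $\log|g_j|=\log|\alpha|+\operatorname{Re}\langle l_j,T\rangle$. Hence
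\[
W=\{\log|g|:g\in G\}=\{(\varphi(l_1),\dots,\varphi(l_n)):\ \varphi:\C^m\to\R\text{ affine}\}
\]
is a linear subspace of $\R^n$. For $P\in\cE$, let $(\beta_{jp})_{p\in P}$ be the barycentric coordinates of $l_j$ in the basis $(l_p)_{p\in P}$, and define $L_P:\R^n\to\R^n$ by
\[
(L_Px)_j=x_j-\sum_{p\in P}\beta_{jp}x_p .
\]
The sum is the value at $l_j$ of the unique affine function taking the value $x_p$ at each $l_p$. So $L_P$ has kernel $W$, and \emph{$L_Px$ is the only vector of $x+W$ which vanishes on $P$}.

We consider the following condition:
\[
(U)\qquad\text{for every $x\in\R^n$, the set $x+W$ contains exactly one point of $\cC$.}
\]

\begin{prop}\label{key}
If $\cN$ is an LVMB manifold, then $(U)$ holds.
\end{prop}

\begin{proof}
Let $x\in\R^n$. Since $\cN$ is compact, there is $z\in\cS$ such that
\[
\pi(e^{-kx})\longrightarrow\pi(z)
\]
as $k\to+\infty$ along some sequence of integers. Choose $P\in\cE$ with $P\subset I_z$, and put $y=L_Px$. We claim that $y$ is the required point.

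\emph{Existence.} On the invariant open set $\Omega=\{\zeta\in\C^n:P\subset I_\zeta\}$, the function
\[
f_j(\zeta)=|\zeta_j|\prod_{p\in P}|\zeta_p|^{-\beta_{jp}}
\]
is continuous. It is $G$-invariant because $L_P$ vanishes on $W$. It therefore descends to a continuous function on the open neighbourhood $\pi(\Omega)$ of $\pi(z)$. So $f_j(e^{-kx})=e^{-ky_j}$ has a finite limit along our sequence, which forces $y_j\ge0$. This holds for all $j$, and $y$ vanishes on $P$. Thus $y\in\cC$.

\emph{Uniqueness.} Let $y'\in\cC\cap(x+W)$. Choose $g\in G$ with $|g|=e^{x-y'}$, and put $u=g/|g|\in(S^1)^n$. Then
\[
g^ke^{-kx}=u^ke^{-ky'}.
\]
After a further extraction, $u^k$ converges. The right side then tends to a point $z'$ with $I_{z'}=\{j:y'_j=0\}$, and $z'\in\cS$ because $y'\in\cC$. Since limits in $\cN$ are unique, $\pi(z')=\pi(z)$. Hence $I_{z'}=I_z\supset P$. So $y'$ vanishes on $P$, and $y'=L_Px=y$.
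\end{proof}

When $(U)$ holds, we denote by $\gamma(x)$ the point of $\cC\cap(x+W)$.

\begin{prop}\label{lip}
Under $(U)$, we have $\|\gamma(x)-\gamma(x')\|\le c\,\|x-x'\|$ with $c=\max_{P\in\cE}\|L_P\|$.
\end{prop}

\begin{proof}
We have $\gamma=L_P$ on the closed convex set $\{x:L_Px\ge0\}$, and these finitely many sets cover $\R^n$. Cut the segment $[x,x']$ into finitely many pieces, each contained in one of the sets, and add the estimates on the pieces.
\end{proof}

\begin{exempl}
In Example \ref{hopf}, $W=\{w:w_1=w_2\}$ and $\cC=\R_+e_1\cup\R_+e_2$. We get $\gamma(x)=(x_1-\mu,x_2-\mu,0,0)$ with $\mu=\min(x_1,x_2)$.
\end{exempl}

\section{The sphere and the polytope}

\subsection{The rational realization}\label{rat}

\begin{proof}[Proof of Theorem \ref{main}, first part]
By Proposition \ref{key}, $(U)$ holds. Fix $P\in\cE$, and identify $\R^d$ with the space of vectors vanishing on $P$. The projection $L=L_P:\R^n\to\R^d$ has kernel $W$. So $(U)$ says that $L$ is a bijection from $\cC$ onto $\R^d$, with inverse $\gamma|_{\R^d}$.

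Choose a linear map $B:\R^n\to\R^d$ with rational matrix such that $c\,\|B-L\|<1$. For $a,b\in\R^d$, the equation $B\gamma(a)=b$ is equivalent to
\[
a=b-(B-L)\gamma(a).
\]
By Proposition \ref{lip}, the right side is a contraction of $\R^d$ in the variable $a$. There is thus exactly one solution for each $b$, and $B$ is also a bijection from $\cC$ onto $\R^d$. By Proposition \ref{cone}, the points $Be_j$ give a starshaped realization of $\cP$. Multiplying by a common denominator puts its vertices in $\Z^d$.
\end{proof}

\begin{rmq}
The vectors $Le_j$ form a Gale transform of the vectors $(1,l_j)$. Before the perturbation, our realization is therefore the one of \cite{T2,BZ1,Pa}.
\end{rmq}

\subsection{The LVM case}

The manifold $\cN$ is an \emph{LVM manifold} if the following holds after a translation of the $l_j$ (see \cite{M} and \cite[\S1]{T1}). The origin is not in the convex hull of $2m$ or fewer of the $l_j$, and $\cE$ consists of all sets $P$ with $2m+1$ elements such that $0\in\Conv(l_p,\,p\in P)$. The \emph{associated polytope} is then
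\[
\Delta=\Big\{r\in\R^n: r\ge0,\ \sum r_jl_j=0,\ \sum r_j=1\Big\}.
\]
Its faces are described in \cite{BM}; we include the short argument.

\begin{proof}[Proof of Theorem \ref{main}, second part]
The nonempty faces of $\Delta$ are the nonempty sets among the $\Delta_I=\{r\in\Delta:r_i=0\text{ for }i\in I\}$. Now $\Delta_I\ne\emptyset$ means that $0\in\Conv(l_j,\,j\notin I)$. By Carath\'eodory's theorem, $2m+1$ of these points then suffice, and by hypothesis fewer do not. So $\Delta_I\ne\emptyset$ if and only if $I\in\cP$.

Let $I\in\cP$, and take $P\in\cE$ disjoint from $I$. There is a point $r\in\Delta$ supported in $P$, and by hypothesis its support is all of $P$. For $j\notin I\cup P$ and small $\varepsilon>0$, the point $r+\varepsilon(e_j-\sum_{p\in P}\beta_{jp}e_p)$ lies in $\Delta_I$ and has positive $j$-th coordinate. Hence $I$ is exactly the set of coordinates which vanish identically on $\Delta_I$.

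It follows that $I\mapsto\Delta_I$ is a bijection from $\cP$ onto the nonempty faces of $\Delta$, and that $\Delta_I\subset\Delta_J$ if and only if $I\supset J$. So $\cP$ is isomorphic to the boundary complex of the dual of $\Delta$.
\end{proof}

\section{Inverse construction}

\subsection{The moment-angle complex as a slice}

The \emph{moment-angle complex} of $\cP$ is the compact subset of $\cS$ given by
\[
\cZ=\cZ_{\cP,n}=\big\{z\in\C^n: |z_j|\le1\text{ for all }j,\text{ and }\{j:|z_j|<1\}\in\cP\big\}.
\]
A point $z\in(\C^*)^n$ lies in $\cZ$ if and only if $-\log|z|\in\cC$, and such points are dense in $\cZ$. The idea of using $\cZ$ as a slice comes from \cite{B} and \cite{PU}. The Lipschitz bound on $\gamma$ shortens the verification.

We quote one standard fact \cite[\S2.1]{Hu}: the quotient of a complex manifold by a free and proper holomorphic action of a complex Lie group is a complex manifold, and the projection is holomorphic.

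\begin{prop}\label{slice}
If an acceptable system satisfies $(U)$, then $\cN$ is an LVMB manifold. It is homeomorphic to the quotient of $\cZ$ by the diagonal action of $S^1$.
\end{prop}

\begin{proof}
Write $G=S^1\times H$ with $H=\R_+^*\times\C^m$. The map $g\mapsto\log|g|$ is an isomorphism of Lie groups from $H$ onto $W$. By $(U)$, for each $z\in(\C^*)^n$ there is a unique $h(z)\in H$ with $h(z)z\in\cZ$. It is given by
\[
\log|h(z)|=\xi-\gamma(\xi),\qquad \xi=-\log|z|.
\]

We show that $h$ extends continuously to $\cS$. Let $z^0\in\cS$, and let $I\in\cP$ be its set of zero coordinates. Let $x$ be obtained from $\xi$ by replacing the coordinates in $I$ by $0$. For $z$ near $z^0$ we have a bound $\|x\|\le M$. Fix $R>cM$. On a smaller neighbourhood of $z^0$,
\[
\xi=x+R\one_I+t\qquad\text{with }t\in\R_+^I.
\]
Since $\gamma(R\one_I)=R\one_I$, Proposition \ref{lip} gives $\|\gamma(x+R\one_I)-R\one_I\|<R$. So $\gamma(x+R\one_I)$ is positive on $I$, and it stays in $\cC$ when we add $t$. Therefore $\gamma(\xi)=\gamma(x+R\one_I)+t$, and
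\[
\log|h(z)|=x+R\one_I-\gamma(x+R\one_I).
\]
The right side is a continuous function of the $z_j$ with $j\notin I$ alone. It extends $h$ near $z^0$, and these local extensions agree by density.

Again by density, $h(z)z\in\cZ$ and $h(gz)=g^{-1}h(z)$ for all $z\in\cS$ and $g\in H$, and $h=1$ on $\cZ$. So the action map $H\times\cZ\to\cS$ is a homeomorphism, with inverse $z\mapsto(h(z)^{-1},h(z)z)$. In these coordinates $H$ acts by translations on the first factor, and $S^1$ acts freely on the second. The action of $G$ is thus free and proper, with compact quotient $\cZ/S^1$.
\end{proof}

\subsection{From a sphere to a manifold}

We add vectors to the sphere so that their sum becomes zero, as in \cite{BZ1}.

\begin{proof}[Proof of Theorem \ref{ma} and of the Proposition of the introduction]
Let $a_1,\dots,a_v\in\R^d$ be the vertices of a starshaped realization of $\cK$. Put $n=v+q+1$ and write $n-d=2m+1$. Define a surjective linear map $A:\R^n\to\R^d$ by
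\[
Ae_j=a_j\quad(j\le v),\qquad Ae_j=0\quad(v<j<n),\qquad Ae_n=-(a_1+\dots+a_v).
\]
Its kernel has dimension $2m+1$ and contains $(1,\dots,1)$. Complete this vector to a basis of the kernel with $2m$ further vectors, and let $l_j\in\R^{2m}=\C^m$ be the list of their $j$-th coordinates. Then $\varphi\mapsto(\varphi(l_j))_j$ is an isomorphism from the space of affine functions onto $W=\ker A$.

Let $\cE$ consist of the complements in $[n]$ of the facets of $\cK$. These facets have $d$ elements, and $\cP=\cK$. By Proposition \ref{cone}, $A$ is a bijection from $\cC$ onto $\R^d$, which is condition $(U)$. For a facet $I$, the map $A$ is injective on $\R_+^I$, hence on its linear span. So no nonzero vector of $W$ vanishes on $I^c$, and the system is acceptable.

By Proposition \ref{slice}, $\cN$ is an LVMB manifold with associated complex $\cK$, homeomorphic to $\cZ_{\cK,n}/S^1$. Finally $\cZ_{\cK,n}=\cZ_{\cK,v}\times(S^1)^{q+1}$, and dividing by the last coordinate identifies $\cZ_{\cK,n}/S^1$ with $\cZ_{\cK,v}\times(S^1)^q$.
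\end{proof}

\subsection{Bosio's conditions}

Bosio \cite{B} showed that an acceptable system gives an LVMB manifold if and only if it has the following two properties.
\begin{itemize}
\item \emph{Imbrication:} for $P,Q\in\cE$, the simplices $\Conv(l_p,\,p\in P)$ and $\Conv(l_q,\,q\in Q)$ have a common interior point.
\item \emph{Substitution:} for $Q\in\cE$ and $k\notin Q$, there is $k'\in Q$ with $(Q\setminus\{k'\})\cup\{k\}\in\cE$.
\end{itemize}
Some authors take these properties as the definition. Since \S\ref{rat} uses only $(U)$, the next proposition shows that Theorem \ref{main} does not need Bosio's theorem under that convention either. Its second half is the usual argument for the completeness of a fan.

\begin{prop}
An acceptable system with these two properties satisfies $(U)$.
\end{prop}

\begin{proof}
Let $y,y'\in\cC$ vanish on $P,Q\in\cE$ respectively, and suppose that $y-y'=(\varphi(l_j))_j$ with $\varphi$ affine. Then $\varphi\le0$ on the simplex of $P$ and $\varphi\ge0$ on the simplex of $Q$. By imbrication, $\varphi$ vanishes on a nonempty open set, so $y=y'$.

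The map $L$ of \S\ref{rat} is therefore injective on $\cC$. The closed set $L(\cC)$ is the union of the $d$-dimensional simplicial cones $L(\R_+^{Q^c})$, $Q\in\cE$. By substitution, each $(d-1)$-dimensional face of such a cone is shared with a second one. By injectivity, the two cones lie on opposite sides of this face. So $L(\cC)$ is a neighbourhood of each of its points outside the union $F$ of the faces of dimension at most $d-2$. Since $\R^d\setminus F$ is connected and dense, $L(\cC)=\R^d$.
\end{proof}

\end{document}
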